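\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Maximal topological expressiveness of ReLU networks]{On bounded components of decision regions and the maximal topological expressiveness of ReLU neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b(n,m)$ be the largest number of bounded connected components of a decision region of a ReLU neural network $\R^n\to\R^m\to\R$. Grigsby and Lindsey showed that for $m=n+1$ there is at most one such component. We prove a bound for all $n$ and $m$ that controls every Betti number at once. We then show that it gives the exact value of $b(n,m)$ for every $m>n$ when $n\le3$, and in every dimension when $n<m\le n+2+\log_2(n+1)$, but that it is not exact in general. Last, we determine the limit shape of the set of Betti vectors of decision regions of wide networks of any fixed depth. It is an explicit simplex. In particular, with hidden layers of dimensions $m_1,\dots,m_L$, the largest $k$th Betti number is asymptotic to $\binom{n-1}{k}2^{-n}\prod_i (m_i^n/n!)$.
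\end{abstract}

\maketitle

\section{Introduction}

A neural network $F:\R^n\to\R$ and a threshold $t\in\R$ define a binary classifier, with \emph{decision regions}
\[
N_F(t):=F^{-1}((-\infty,t)),\qquad Y_F(t):=F^{-1}((t,\infty)).
\]
The question behind this paper is: \emph{How much topology can a decision region have, once the architecture is fixed?} Our networks are fully connected, have ReLU activations on the hidden layers, and have no skip connections. Since $N_F(t)=Y_{-F}(-t)$, we state results only for $Y_F(t)$. We write $Y^b_F(t)$ for the union of its bounded connected components.

For very narrow networks the bounded components are understood. If $n\geq 2$ and no hidden layer has dimension above $n$, there are none, by work of Beise--Dias Da Cruz--Schr\"oder \cite{BCS}, Hanin--Sellke \cite{HS} and Johnson \cite{Johnson}. Grigsby and Lindsey \cite[Theorem 6]{GL} proved that a single hidden layer of dimension $n+1$ allows at most one, provided that $t$ is a transversal threshold.

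For wider networks, the known bounds are far apart. Zhang, Naitzat and Lim \cite[Proposition 6.1]{ZNL} bounded the number of components by writing $F$ as a difference of convex functions and counting their linear regions. Bianchini and Scarselli \cite{BS} proposed Betti numbers as a measure of expressiveness; see \cite{GLM,Masden} for Morse-theoretic and algorithmic tools in the ReLU setting. The best general bounds we know of are those of Ergen and Grillo \cite{EG}. For hidden layers of dimensions $m_1,\dots,m_L$, they show that $\beta_0$ and $\beta_{n-1}$ are $O((m_1\cdots m_L)^n)$ and that the other Betti numbers are $O((m_1\cdots m_L)^{n^2})$. Their examples have $\beta_0=\Omega((m_1\cdots m_{L-1})^nm_L)$ and $\beta_k=\Omega((m_1\cdots m_{L-1})^km_L)$ for $0<k<n$.

To state our results, fix a coefficient field, and for $X\subseteq\R^n$ put
\[
\Lambda(X):=\sum_{k=0}^{n-1}\frac{\beta_k(X)}{\binom{n-1}{k}},
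\qquad\qquad r(n,q):=\sum_{i=0}^n\binom qi .
\]
Our basic inequality needs no genericity or transversality hypothesis.

\begin{theorem}\label{thm:upper}
Let $F:\R^n\to\R^m\to\R$ be a ReLU neural network with at most $p$ negative and at most $q$ positive output weights. For every $t\in\R$,
\[
\Lambda(Y_F(t))\le r(n,q)\qquad\text{and}\qquad \Lambda(Y^b_F(t))\le\binom pn .
\]
\end{theorem}

The consequence $\beta_0(Y_F(t))\le r(n,q)$ is the bound of \cite{ZNL}. Let $b(n,m)$ be the maximum of $\beta_0(Y^b_F(t))$ over all networks $\R^n\to\R^m\to\R$ and all thresholds. Theorem \ref{thm:upper} gives
\begin{equation}\label{eq:U}
b(n,m)\le U(n,m):=\max_{p+q=m}\ \min\left\{\binom pn,\ r(n,q)\right\}.
\end{equation}
Since $U(n,n+1)=1$, we recover the theorem of Grigsby and Lindsey, now for every threshold, and Theorem \ref{thm:upper} adds that the bounded component is acyclic. Up to dimension three, \eqref{eq:U} is optimal at every width above $n$.

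\begin{theorem}\label{thm:exact}
If $n\le3$ and $m>n$, then $b(n,m)=U(n,m)$. Explicitly, with $h=\lceil m/2\rceil$, we have $b(1,m)=h$ and
\[
b(2,m)=\begin{cases}\binom h2& m\text{ odd},\\[2pt] \binom h2+1& m\text{ even},\end{cases}
\qquad
b(3,m)=\begin{cases}\binom h3& m\ge7\text{ odd},\\[2pt] \binom h3+h& m\ge 6\text{ even},\end{cases}
\]
while $b(3,4)=1$ and $b(3,5)=2$.
\end{theorem}

It is natural to guess that $b(n,m)=U(n,m)$ whenever $m>n$. The guess is asymptotically right for wide layers and exactly right for narrow ones, but it is false in general.

\begin{theorem}\label{thm:alldim}
\leavevmode
\begin{enumerate}
\item For all $n$ and $m$,
\[
\binom{\lceil m/2\rceil-n-1}{n}\le b(n,m)\le U(n,m)\le\binom{\lfloor (m+n)/2\rfloor}{n},
\]
where $\binom an=0$ for $a<n$. Hence $b(n,m)\sim (m/2)^n/n!$ whenever $m/n^2\to\infty$.
\item If $n<m\le n+2+\log_2(n+1)$, then
\[b(n,m)=U(n,m)=\min\{n+1,\,2^{m-n-1}\}.\]
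\item There are infinitely many pairs $(n,m)$, with $m=n+2\log_2n+O(1)$, for which $b(n,m)<U(n,m)$.
\end{enumerate}
\end{theorem}

We do not determine the exact value of $b(n,m)$ for $n\ge4$ beyond the range in (ii). To leading order, however, we can answer the opening question for all Betti numbers simultaneously and at every depth.

\begin{theorem}\label{thm:shape}
Fix $n,L\ge1$. Let $\mathcal B$ be the set of vectors $(\beta_0,\dots,\beta_{n-1})$ of Betti numbers of the regions $Y_F(t)$, where $F:\R^n\to\R$ ranges over the ReLU neural networks with hidden layers of dimensions $m_1,\dots,m_L$. Put
\[
M:=\frac1{2^n}\prod_{i=1}^L\frac{m_i^n}{n!}.
\]
As $\min_i m_i\to\infty$, the set $M^{-1}\mathcal B$ converges in the Hausdorff metric to the simplex
\[
\Sigma:=\left\{(z_0,\dots,z_{n-1})\in\R_{\ge0}^n\ \middle|\ \sum_{k=0}^{n-1}\frac{z_k}{\binom{n-1}k}\le1\right\}.
\]
The same holds with $Y^b_F(t)$ in place of $Y_F(t)$.
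\end{theorem}

Thus the largest $\beta_k$ is asymptotic to $\binom{n-1}kM$, and the largest total Betti number is asymptotic to $\binom{n-1}{\lfloor (n-1)/2\rfloor}M$. This closes the gaps between the bounds of \cite{EG}, including the constant factors.

The idea behind the upper bounds is to use the hyperplanes of the positive neurons and those of the negative neurons as two separate arrangements. The first cuts $Y_F(t)$ into convex pieces, and the second does the same to its complement. Each gives a bound, and one of them has at most $m/2$ hyperplanes.

Sections \ref{sec:arr} and \ref{sec:top} set up the geometric and topological tools, and Section \ref{sec:upper} proves Theorem \ref{thm:upper}. The constructions for Theorem \ref{thm:exact} and Theorem \ref{thm:alldim}(i),(ii) are in Section \ref{sec:constr}. We prove Theorem \ref{thm:alldim}(iii) in Section \ref{sec:obstr} and Theorem \ref{thm:shape} in Section \ref{sec:wide}. The last three sections can be read in any order.

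\section{Layer maps and hyperplane arrangements}\label{sec:arr}

Let $\sigma(z):=\max\{0,z\}$ and $[q]:=\{1,\dots,q\}$. A network with one hidden layer, or \emph{shallow} network, is a function
\[
F=c+\sum_{i=1}^m a_i\,\sigma(\ell_i),
\]
where the $\ell_i:\R^n\to\R$ are affine. The $a_i$ are its \emph{output weights}.

An arrangement of hyperplanes in $\R^n$ is \emph{generic} if any $k\le n$ of them meet in codimension $k$ and no $n+1$ of them meet. The \emph{faces} of an arrangement are the nonempty sets obtained by prescribing the sign ($+$, $0$ or $-$) of each defining function. They are convex and relatively open. The $n$--dimensional faces are its \emph{regions}.

\begin{definition}
The \emph{positive} (resp., \emph{negative}) \emph{arrangement} of $F$ consists of the hyperplanes $\{\ell_i=0\}$ with $\ell_i$ nonconstant and $a_i>0$ (resp., $a_i<0$). We call $F$ \emph{generic} if both arrangements are generic.
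\end{definition}

On any compact set, $F$ is a uniform limit of generic networks with the same output weights. The convexity of $\sigma$ gives:

\begin{lemma}\label{lem:convex}
A shallow network is concave on the closure of each region of its positive arrangement, and convex on the closure of each region of its negative arrangement.
\end{lemma}

We will group the faces of an arrangement into half-open regions, by a variant of the classical sweep argument for counting regions (cf. \cite{GZ}). Let $H_i=\{\ell_i=0\}$, $i\in[q]$, be a generic arrangement, and let $o\in\R^n$. For $S\subseteq[q]$ with $|S|\le n$, let $v_S$ be the orthogonal projection of $o$ onto $E_S:=\bigcap_{i\in S}H_i$. There are $r(n,q)$ such sets $S$. Call $o$ a \emph{base point} if $v_S\notin H_j$ whenever $j\notin S$. This excludes only finitely many hyperplanes of points $o$.

Fix a base point. Since $v_S-o$ is normal to $E_S$, we can write
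\[
\langle v_S-o,\,x-v_S\rangle=\sum_{i\in S}\lambda_i\ell_i(x),
\]
with coefficients depending on $S$. No $\lambda_i$ vanishes, since otherwise $v_{S\setminus\{i\}}=v_S\in H_i$. Define
\[
Q_S:=\{x \mid \lambda_i\ell_i(x)\ge0\text{ for }i\in S,\ \ \ell_j(x)\ell_j(v_S)>0\text{ for }j\notin S\}.
\]
This convex set contains $v_S$ and lies in the closure of one region.

\begin{lemma}\label{lem:partition}
$Q_S$ is the union of the faces $C$ for which $v_S$ is the point of $\overline C$ nearest to $o$. The sets $Q_S$ partition $\R^n$. If they are listed in order of nonincreasing $\|v_S-o\|$, the union of every initial segment is closed.
\end{lemma}

\begin{proof}
Let $v$ be the point of $\overline C$ nearest to $o$, and let $S$ index the hyperplanes through $v$. A neighborhood of $v$ in $E_S$ lies in $\overline C$, so $v=v_S$. The points $v_S$ are distinct, so each face determines exactly one $S$.

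Now $v_S$ is the nearest point of $\overline C$ if and only if $v_S\in\overline C$ and $\sum_{i\in S}\lambda_i\ell_i\ge0$ on $C$. The first condition says that each $\ell_j$, $j\notin S$, has the same sign on $C$ as at $v_S$. The $\ell_i$, $i\in S$, are part of a coordinate system at $v_S$. So, given the first condition, the second says that each $\lambda_i\ell_i$ is nonnegative on $C$. This proves the first two assertions.

A face contained in $\overline C$ either has the same nearest point as $C$ or is strictly farther from $o$. This proves the third.
\end{proof}

\section{Betti numbers and cohomology with compact supports}\label{sec:top}

The spaces whose Betti numbers we estimate are locally compact finite unions of relatively open convex polyhedra. They are triangulable, with finite-dimensional homology and cohomology. Write $\gamma^k(X):=\dim H^k_c(X)$ for the dimension of cohomology with compact supports. Reduced Betti numbers are denoted $\tilde\beta_k$, with $\tilde\beta_{-1}(\emptyset)=1$. We use the following standard facts; see \cite{Bredon}.

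\begin{itemize}
\item[(C1)] If $Z\subseteq X$ is closed, there is a long exact sequence
\[\cdots\to H_c^k(X\setminus Z)\to H_c^k(X)\to H_c^k(Z)\to H_c^{k+1}(X\setminus Z)\to\cdots.\]
So $\gamma^k(X)\le\gamma^k(Z)+\gamma^k(X\setminus Z)$. Equality holds if $Z$ is also open.
\item[(C2)] If $X$ is compact, then $\gamma^k(X)=\beta_k(X)$. If $X$ is an oriented $d$--manifold with possibly empty boundary, then $H_c^{d-k}(X)\cong H_k(X,\partial X)$.
\item[(C3)] (Alexander duality.) If $D$ is a relatively open convex set of dimension $d$ and $O$ is open in $D$, then $\gamma^k(D\setminus O)=\tilde\beta_{d-1-k}(O)$.
\end{itemize}

A \emph{core} of $Y$ is a compact set $K\subseteq Y$ for which $H_*(K)\to H_*(Y)$ is onto. Cores exist, because cycles have compact support. If $K$ is a core of $Y$, then
\begin{equation}\label{eq:core}
K\subseteq X\subseteq Y\quad\Longrightarrow\quad\beta_k(Y)\le\beta_k(X)\ \text{ for all }k.
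\end{equation}

The weights in $\Lambda$ come from the next lemma. It also follows from the Bj\"orner--Kalai description of Betti sequences by Sperner families \cite{BK} and the LYM inequality. We include a direct proof.

\begin{lemma}\label{lem:LYM}
A simplicial complex $\Delta$ with at most $n$ vertices satisfies $\sum_{k=0}^{n-1}\tilde\beta_{k-1}(\Delta)/\binom{n-1}k\le1$.
\end{lemma}

\begin{proof}
Let $f_k$ count the faces with $k$ vertices, so that $f_0=1$. Let $\rho_k$ be the rank of the boundary map on these faces in the augmented chain complex. The faces containing a fixed vertex have linearly independent boundaries, so averaging over vertices gives $\rho_k\ge kf_k/n$. Therefore
\[
\tilde\beta_{k-1}=f_k-\rho_k-\rho_{k+1}\le\binom{n-1}k\left(\frac{f_k}{\binom nk}-\frac{f_{k+1}}{\binom n{k+1}}\right),
\]
and the sum telescopes.
\end{proof}

\begin{lemma}\label{lem:local}
Let $Q_S$ be as in Lemma \ref{lem:partition}, and let $O\subseteq\R^n$ be open with $O\cap Q_S$ convex. Then
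\[
\sum_{k=0}^{n-1}\frac{\gamma^{n-k}(O\cap Q_S)}{\binom{n-1}k}\le1.
\]
If $|S|=n$, then also $\sum_{k=0}^{n-1}\gamma^k(Q_S\setminus O)/\binom{n-1}k\le1$.
\end{lemma}

\begin{proof}
If $X=O\cap Q_S$ is nonempty, it is a contractible $n$--manifold, whose boundary is the union of the relatively closed convex sets $X\cap H_i$, $i\in S$. By the nerve theorem \cite[Theorem 10.6]{Bjorner}, $\partial X$ is homotopy equivalent to a complex with at most $n$ vertices. By (C2), $\gamma^{n-k}(X)=\tilde\beta_{k-1}(\partial X)$. Lemma \ref{lem:LYM} now gives the first inequality.

If $|S|=n$, then $\partial Q_S$ is star-shaped about $v_S$, so the same computation gives $H_c^*(Q_S)=0$. By (C1), $\gamma^k(Q_S\setminus O)=\gamma^{k+1}(O\cap Q_S)$. The second inequality is thus the first one with $k$ replaced by $n-1-k$.
\end{proof}

\section{Obstructions for networks with one hidden layer}\label{sec:upper}

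We prove the first half of Theorem \ref{thm:upper} in a localized form, which we will need again for deep networks.

\begin{proposition}\label{prop:positive}
Let $F:\R^n\to\R$ be a shallow network with at most $q$ positive output weights, and let $D\subseteq\R^n$ be an open convex polyhedron. Then $\Lambda(Y_F(t)\cap D)\le r(n,q)$.
\end{proposition}

\begin{proof}
Put $O=Y_F(t)\cap D$. Suppose first that $F$ is generic, and form the sets $Q_S$ for its positive arrangement. Each $O\cap Q_S$ is convex by Lemma \ref{lem:convex}. By (C1), (C2) and Lemma \ref{lem:partition},
\[
\beta_k(O)=\gamma^{n-k}(O)\le\sum_S\gamma^{n-k}(O\cap Q_S).
\]
There are at most $r(n,q)$ sets $S$, so Lemma \ref{lem:local} gives the bound.

In general, choose a core $K$ of $O$ and $\epsilon>0$ with $F>t+2\epsilon$ on $K$. Let $D'$ be the intersection of $D$ with an open cube containing $K$. Take a generic $F'$ with the same output weights and $|F-F'|<\epsilon$ on $D'$. Then $K\subseteq Y_{F'}(t+\epsilon)\cap D'\subseteq O$, and \eqref{eq:core} applies.
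\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The first inequality is Proposition \ref{prop:positive} with $D=\R^n$. For the second, write $Y^b=Y_F^b(t)$. This open set is bounded, and $F=t$ on its frontier. Choose a core $K$ of $Y^b$ and $\epsilon>0$ with $F>t+2\epsilon$ on $K$. Take a generic $F'$ with the same output weights and $|F-F'|<\epsilon$ on the closure of $Y^b$. Put
\[
O:=N_{F'}(t+\epsilon),\qquad X:=Y^b\setminus O.
\]
The frontier of $Y^b$ lies in $O$. So $X$ is compact, and it is both open and closed in $\R^n\setminus O$. Since $K\subseteq X\subseteq Y^b$, it suffices to show that $\Lambda(X)\le\binom pn$.

Form the sets $Q_S$ for the negative arrangement of $F'$. When $|S|<n$, the points $o$ with $v_S\in X$ lie in a slab between two parallel hyperplanes. Finitely many slabs do not cover $\R^n$, so we may choose the base point with $v_S\notin X$ whenever $|S|<n$.

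We claim that $H_c^*(X\cap C)=0$ for every face $C\subseteq Q_S$ with $|S|<n$. By Lemma \ref{lem:convex}, $O\cap C$ is convex. If it is nonempty, then $H_c^*(C\setminus O)=0$ by (C3), and the claim follows because $X\cap C$ is open and closed in $C\setminus O$. If it is empty, the connected set $C$ is either contained in $X$ or disjoint from it. Containment would give $v_S\in\overline C\subseteq X$, so $X\cap C=\emptyset$. This proves the claim.

By (C1), the sets $Q_S$ with $|S|<n$ therefore contribute nothing, and
\[
\beta_k(X)=\gamma^k(X)\le\sum_{|S|=n}\gamma^k(X\cap Q_S)\le\sum_{|S|=n}\gamma^k(Q_S\setminus O).
\]
There are at most $\binom pn$ terms, and each $O\cap Q_S$ is convex. Lemma \ref{lem:local} completes the proof.
\end{proof}

\section{Networks with many bounded components}\label{sec:constr}

\subsection{Constructions in every dimension}

If $F\le0$ has $k$ isolated zeros, then $Y_F(-\epsilon)$ has at least $k$ bounded components for small $\epsilon>0$. Indeed, it misses the boundaries of small disjoint balls about these zeros.

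\begin{proof}[Proof of Theorem \ref{thm:alldim}(i)]
The upper bound follows from \eqref{eq:U}, since $r(n,q)\le\binom{q+n}n$ and $\min\{p,q+n\}\le\lfloor (m+n)/2\rfloor$.

For the lower bound, identify $\R^n$ with the affine space of monic polynomials $x(z)$ of degree $n$. Let $h=\lceil m/2\rceil$ and
\[
F(x):=\sum_{j=1}^{h-1}\Big(\sigma\big(x(j)+x(j+1)\big)-\sigma\big(x(j)\big)-\sigma\big(x(j+1)\big)\Big).
\]
This uses at most $2h-1\le m$ neurons. We have $F(x)\le0$, with equality exactly when $x(j)x(j+1)\ge0$ for all $j\in[h-1]$.

Let $C$ be an $n$--element subset of $\{2,\dots,h-1\}$ with no two consecutive elements. Then $v=\prod_{k\in C}(z-k)$ is a zero of $F$. For $x$ near $v$ and $k\in C$, the values $x(k-1)$ and $x(k+1)$ have opposite signs, so $F(x)=0$ forces $x(k)=0$. Hence $v$ is an isolated zero. There are $\binom{h-n-1}n$ such sets $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alldim}(ii)]
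Put $d=m-n-1$ and $k=\min\{n+1,2^d\}$. In \eqref{eq:U}, the terms with $p\le n$, $p=n+1$ and $p\ge n+2$ are at most $1$, $k$ and $2^{d-1}$, respectively. The hypothesis says that $2^{d-1}\le n+1$, so $U(n,m)\le k$.

Let $\lambda_1,\dots,\lambda_{n+1}$ be barycentric coordinates for a simplex in $\R^n$. Choose distinct vectors $s_1,\dots,s_k\in\{\pm1\}^d$, and let $s_i=0$ for $i>k$. Put $L_c=\sum_is_{ic}\lambda_i$ for $c\in[d]$, and $a_i=3d+1+\sum_cs_{ic}\ge2d+1$. The network
\[
F:=2\sum_c\sigma(L_c)-\sum_ia_i\sigma(\lambda_i)+2d+1=\sum_c|L_c|-d-\sum_ia_i\sigma(-\lambda_i)
\]
has $m$ neurons. Since $|L_c|\le\sum_i|\lambda_i|=1+2\sum_i\sigma(-\lambda_i)$, we have $F\le-\sum_i\sigma(-\lambda_i)$.

If $d=0$, then $Y_F(-1)$ is nonempty and bounded. If $d\ge1$, the zeros of $F$ are the points of the simplex at which $\sum_i\lambda_is_i$ is a vertex of the cube $[-1,1]^d$. These are exactly the first $k$ vertices of the simplex. In both cases $b(n,m)\ge k$.
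\end{proof}

\subsection{A perturbation criterion}

To reach $U(n,m)$ exactly, we homogenize and perturb the polynomial construction. In this subsection $m\ge2n+2$ and $h=\lceil m/2\rceil$.

Let $V$ be the vector space of real polynomials $x(z)$ of degree at most $n$, and put $t_j=16^j$. Define linear functionals on $V$ by
\[
e_j(x):=x(t_j)\ \ (j\in[h-1]),\qquad e_h(x):=\text{the coefficient of }z^n\text{ in }x,
\]
\[
e_0(x):=\begin{cases}x(0)& m\text{ even},\\ (-1)^ne_h(x)& m\text{ odd}.\end{cases}
\]
Given further linear functionals $u_1,\dots,u_h$ and a sign vector $s\in\{\pm1\}^h$, put
\[
A_s:=\{x\in V\mid s_ie_{i-1}(x)\ge0\text{ and }s_ie_i(x)\ge0\text{ for all }i\in[h]\},
\]
\[
G_s:=\sum_is_iu_i,\qquad\Gamma_s:=\{x\in A_s\setminus\{0\}\mid G_s(x)\ge0\}.
\]
Note that $\Gamma_{-s}=-\Gamma_s$. A sign vector with $s_h=1$ is determined by its set of sign changes $C=\{k\in[h-1]\mid s_k\ne s_{k+1}\}$, and we then write $A_C$, $G_C$ and $\Gamma_C$.

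\begin{proposition}\label{prop:criterion}
Suppose that the subsets of $[h-1]$ are partitioned into classes so that:
\begin{enumerate}
\item $\Gamma_C\cap(-\Gamma_{C'})=\emptyset$ for all $C$ and $C'$;
\item $\Gamma_C\cap\Gamma_{C'}=\emptyset$ whenever $C$ and $C'$ lie in different classes;
\item at least $\nu$ classes contain a set $C$ with $G_C>0$ somewhere on $A_C$.
\end{enumerate}
Then $b(n,m)\ge\nu$.
\end{proposition}

\begin{proof}
Step 1: We construct the function. Let $\epsilon>0$, and let $w_0,\dots,w_h$ be weights that tend to positive limits as $\epsilon\to0$, with $w_0=w_h$ if $m$ is odd. They will be chosen in Step 2. Put $\ell_j=w_je_j$ and $L_i=\ell_{i-1}+\ell_i+\epsilon u_i$, and define
\[
\Phi:=\sum_{i=1}^h\big(|L_i|-|\ell_{i-1}|-|\ell_i|\big).
\]
Then $\Phi=\max_s\Phi_s$, where $\Phi_s$ is obtained by replacing each $|L_i|$ with $s_iL_i$. That is,
\[
\Phi_s=\epsilon G_s-\sum_{i=1}^h\big(|\ell_{i-1}|-s_i\ell_{i-1}+|\ell_i|-s_i\ell_i\big).
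\]
The last sum is nonnegative and vanishes exactly on $A_s$.

Let $K_s=\{x\ne0\mid\Phi_s(x)\ge0\}$. As $\epsilon\to0$, every limit of unit vectors in $K_s$ lies in $\Gamma_s$. By compactness of the unit sphere, for small $\epsilon$ the cones $K_s$ and $K_{s'}$ are disjoint whenever $\Gamma_s$ and $\Gamma_{s'}$ are.

If $x\in K_s$ and $s_hL_h(x)\le0$, then $x$ also lies in $K_{s'}$, where $s'$ is $s$ with its last sign reversed. This is excluded by (i), so $s_hL_h>0$ on $K_s$. Let $F$ be the restriction of $\Phi$ to the affine hyperplane $E=\{L_h=1\}\cong\R^n$. Then $\{F\ge0\}$ is the union of the sets $K_s\cap E$ with $s_h=1$, and these are compact. By (ii), their unions over different classes are disjoint. By (iii), at least $\nu$ of these unions meet $Y_F(0)$. Hence $Y_F(0)$ has at least $\nu$ bounded components.

Step 2: We choose the weights so that $F$ is a network with $m$ neurons and no skip connection. Let $J=\{0,\dots,h\}$ if $m$ is even and $J=[h]$ if $m$ is odd. Then
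\[
F=1+\sum_{i=1}^{h-1}|L_i|-\sum_{j\in J}c_j|\ell_j|,
\]
where $c_j=2$, except that $c_0=c_h=1$ when $m$ is even. There are $h-1+|J|=m$ absolute values.

Any $n+1$ of the $e_j$, $j\in J$, form a basis of $V^*$, and $|J|\ge n+2$ because $m\ge2n+2$. So there is a relation $\sum_{j\in J}d_je_j=0$ with every $d_j\neq0$. If $m$ is even, we take $d_0<0$. Let $\lambda_j$ be the sign of $d_j$, and substitute
\[
|L_i|=2\sigma((-1)^iL_i)-(-1)^iL_i,\qquad|\ell_j|=2\sigma(-\lambda_j\ell_j)+\lambda_j\ell_j .
\]
This expresses $F$ as a network with $m$ neurons minus the linear function
\[
-\ell_0+(-1)^{h-1}\ell_{h-1}+\sum_{j\in J}\lambda_jc_j\ell_j+\epsilon u=\sum_{j\in J}\mu_jw_je_j+\epsilon u,
\]
where $u=\sum_{i<h}(-1)^iu_i$. Each $\mu_j$ is a nonzero integer of sign $\lambda_j$: it is one of $\lambda_j$, $2\lambda_j$ and $2\lambda_j\pm1$. (For even $m$ we have $\mu_0=-2$, by the choice of $d_0$.) Write $u=\sum_{j\in J}d_j'e_j$ and take $w_j=(d_j-\epsilon d_j')/\mu_j$. These weights have positive limits, and the linear function vanishes.
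\end{proof}

We record how to compute $G_C$ and $A_C$. Put $W=\sum_iu_i$ and $T_k=-2\sum_{i\le k}u_i$ for $k\in[h-1]$. These functionals can be prescribed arbitrarily, and summation by parts gives
\begin{equation}\label{eq:G}
G_C=W+G_C^0,\qquad G_C^0:=\sum_{k\in C}s_{k+1}T_k.
\end{equation}
The signs in $G_C^0$ alternate, and the largest $k$ has sign $+$.

Let $v_C:=\prod_{k\in C}(z-t_k)$. Every element of $A_C$ is divisible by $v_C$, so $A_C=\{0\}$ when $|C|>n$. When $|C|\le n$, the cone $A_C$ consists of the products $v_Cy\in V$ such that:
\begin{itemize}
\item $y(t_j)\ge0$ for all $j\in[h-1]\setminus C$;
\item the coefficient of $z^{n-|C|}$ in $y$ is nonnegative, and is zero if $m$ and $n-|C|$ are both odd;
\item $y(0)\ge0$, if $m$ is even.
\end{itemize}
In particular $v_C\in A_C$.

Say that $x$ has \emph{type $C$} if $x=v_Cy$ with $y>0$ on $(0,\infty)$. A polynomial has at most one type, and if it has one, it is positive for large $z$. The description of $A_C$ shows:
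\begin{equation}\label{eq:type}
\text{if }|C|\ge n-1,\text{ then every nonzero element of }A_C\text{ has type }C.
\end{equation}

\subsection{Dimension at most three}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For $n\le3$, the range $n<m\le2n+1$ is covered by Theorem \ref{thm:alldim}(ii), which gives the stated values. So let $m\ge2n+2$.

If $m=2h$, then either $q\le h-1$ or $p\le h$ in \eqref{eq:U}, and $\binom hn\le r(n,h-1)$. If $m=2h-1$, then either $p\le h$ or $q\le h-2$, and $r(n,h-2)\le\binom hn$ for $n\le3$ and $h\ge n+2$. Hence $U(n,m)\le\nu$, where
\[
\nu:=\begin{cases}r(n,h-1)& m\text{ even},\\ \binom hn=\binom{h-1}n+\binom{h-1}{n-1}& m\text{ odd}.\end{cases}
\]
These are the values in the statement. It remains to verify the hypotheses of Proposition \ref{prop:criterion} for this $\nu$.

We take $W=\eta W_0$ with $\eta>0$ small. For $C\ne\emptyset$, define $\Gamma_C^0$ like $\Gamma_C$, with $G_C^0$ in place of $G_C$. Put $\Gamma_\emptyset^0=\Gamma_\emptyset$, which does not depend on $\eta$. By compactness of the unit sphere, it suffices to check (i) and (ii) for the cones $\Gamma_C^0$. In (iii) we may use $G_C^0$ when $C\ne\emptyset$. Except in Case 3, each class consists of a single set, and we prove (i) and (ii) by showing that every element of $\Gamma_C^0$ has type $C$.

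\medskip
Case 1: $n\le2$. Take $T_k(x)=x'(t_k)$. For $1\le|C|\le n$, we have \eqref{eq:type} and $G_C^0(v_C)=\sum_{k\in C}|v_C'(t_k)|>0$. It remains to consider $C=\emptyset$.

If $n=1$, take $W_0=e_1$. Then \eqref{eq:type} applies and $W_0(1)>0$. If $n=2$ and $m$ is even, take $W_0(x)=x'(0)$. The elements of $\Gamma_\emptyset$ have nonnegative coefficients, hence type $\emptyset$, and $W_0$ is positive at $z\in A_\emptyset$. If $n=2$ and $m$ is odd, take $W_0=-\sum_{j\in[h-1]}e_j$. Then $\Gamma_\emptyset$ is empty, since $h-1>n$. Each time, (iii) holds with $\nu$ classes.

\medskip
For $n=3$, let $B_1=\frac12$ and $B_k=4^k$ for $k\ge2$. Choose $T_k$ so that
\[
T_k\big((z-t_k)y\big)=B_k\,y'(0)\qquad\text{whenever }\deg y\le2.
\]
For $C=\{i<j\}$ we get $G_C^0(v_C)=B_j-B_i>0$. For $C=\{i<j<k\}$ we get
\[
G_C^0(v_C)=B_j(t_i+t_k)-B_k(t_i+t_j)-B_i(t_j+t_k)>0,
\]
because each subtracted term is at most $\frac12 4^{j+2k}=\frac12B_jt_k$. Statement \eqref{eq:type} applies to both kinds of sets. We now treat $|C|\le1$.

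\medskip
Case 2: $n=3$ and $m$ is even. If $(z-t_k)y\in\Gamma^0_{\{k\}}$, then all three coefficients of $y$ are nonnegative, so this element has type $\{k\}$. Moreover, $z(z-t_k)$ lies in $A_{\{k\}}$, and $G^0_{\{k\}}$ takes the value $B_k>0$ there.

For $C=\emptyset$ we argue directly. The polynomial $v^*=z(z-t_1)(z-t_2)$ lies in $A_\emptyset$. It has type $\{1,2\}$, but
\[
G^0_{\{1,2\}}(v^*)=B_1t_2-B_2t_1=-128<0.
\]
So $v^*$ lies in none of the cones $\pm\Gamma_C^0$ with $C\ne\emptyset$. Take $W_0=\kappa e_h-e_0-e_1-e_2$ with $\kappa>0$, so that $W_0(v^*)=\kappa>0$. The functionals $e_0,e_1,e_2,e_h$ are coordinates on $V$, in which $v^*=(0,0,0,1)$. On $\Gamma_\emptyset$ we have $0\le e_0,e_1,e_2\le\kappa e_h$. For small $\kappa$, then, $\Gamma_\emptyset$ is a narrow cone about $v^*$. It is disjoint from $-\Gamma_\emptyset$ and from all $\pm\Gamma_C^0$ with $C\neq\emptyset$. Thus (i) and (ii) hold, and all $r(3,h-1)$ sets with $|C|\le3$ count in (iii).

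\medskip
Case 3: $n=3$ and $m$ is odd. Take $W_0=-\sum_{j\in[h-1]}e_j$, so that $\Gamma_\emptyset$ is empty. For $k\in[h-1]$, let $k'$ be the least element of $[h-1]\setminus\{k\}$. Put $\{k\}$ in the class of $\{k,k'\}$, and make no other identifications. The $\binom h3$ sets of size $2$ or $3$ then lie in distinct classes, so (iii) holds.

Let $x=(z-t_k)y\in\Gamma^0_{\{k\}}$. The coefficients of $z$ and $z^2$ in $y$ are nonnegative, and $y(t_{k'})\ge0$. So $y$ is either a positive constant or strictly increasing on $(0,\infty)$, and $y>0$ on $(t_{k'},\infty)$. In particular, $\{j\in[h-1]\mid x(t_j)=0\}$ is $\{k\}$ or $\{k,k'\}$.

Together with \eqref{eq:type}, this shows that for every $C$, each $x\in\Gamma_C^0$ is positive for large $z$, and the set $\{j\in[h-1]\mid x(t_j)=0\}$ lies in the class of $C$. These two facts give (i) and (ii).
\end{proof}

\section{A further obstruction in high dimensions}\label{sec:obstr}

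Theorem \ref{thm:alldim}(iii) comes from a metric obstruction. Equality in \eqref{eq:U} would produce exponentially many $\ell_1$--balls that pairwise almost touch, and the next lemma rules this out. It is in the spirit of the bound of Alon and Pudl\'ak \cite{AP} for equilateral sets in $\ell_1^d$.

\begin{lemma}\label{lem:metric}
Let $y_1,\dots,y_\nu\in\R^d$ and $\alpha_1,\dots,\alpha_\nu>0$. Put $D_{ij}=\|y_i-y_j\|_1$ and $g_{ij}=D_{ij}-\alpha_i-\alpha_j$. Suppose that:
\begin{enumerate}
\item $0<g_{ij}\le2|y_{ic}-y_{jc}|$ for all $i\ne j$ and every coordinate $c$;
\item for all distinct $i,j,k$, there is a coordinate $c$ in which $y_{jc}$ lies between $y_{ic}$ and $y_{kc}$.
\end{enumerate}
Then $\nu\le2d+144d^2(144d^3+2)$.
\end{lemma}

\begin{proof}
We may assume that $\nu\geq 2$ and that $\delta:=D_{12}$ is the smallest distance. Then $\alpha_1<\delta$ and $g_{12}<\delta$. For $j>2$, apply (i) in a coordinate where $y_j$ lies between $y_1$ and $y_2$ to get $g_{1j}\le2\delta$. Hence, for distinct $j,k\ne1$,
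\[
D_{1j}+D_{1k}-D_{jk}=2\alpha_1+g_{1j}+g_{1k}-g_{jk}<6\delta.
\]
Each coordinate contributes a nonnegative amount to the left side. So in each coordinate, at most one point lies more than $3\delta$ above $y_1$, and at most one lies more than $3\delta$ below it. All but $2d$ of the points therefore lie in a cube of side $6\delta$.

Cut this cube into $144d^2$ equal slabs along the first coordinate. Suppose that one slab contains $\rho\ge2$ points. It suffices to show that $\rho\le144d^3+2$. From now on, indices range over these points. They satisfy $\alpha_i\le6d\delta$ and, by (i), $g_{ij}\le\delta/(12d^2)$.

For a real vector $a$ with $\sum_ia_i=0$, put $H_c(z)=\sum_{i:\,y_{ic}>z}a_i$. This function is supported in an interval of length $6\delta$. Since $|v-w|=\int(\mathbf 1_{v>z}-\mathbf 1_{w>z})^2\,dz$, we have
\begin{align*}
\sum_c\int H_c^2&=-\frac12\sum_{i\ne j}a_ia_jD_{ij}=\sum_i\alpha_ia_i^2-\frac12\sum_{i\ne j}a_ia_jg_{ij}\\
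&\le\left(6d\delta+\frac{\rho\delta}{24d^2}\right)\|a\|_2^2.
\end{align*}
Let $\bar y$ be the mean of the points, fix $c$, and take $a_i=y_{ic}-\bar y_c$. Then $\int H_c=\sum_i a_iy_{ic}=\|a\|_2^2$, so $\|a\|_2^4\le6\delta\int H_c^2$ by the Cauchy--Schwarz inequality. Hence
\[
\sum_i(y_{ic}-\bar y_c)^2\le36d\delta^2+\frac{\rho\delta^2}{4d^2}.
\]
Summing over $c$ and using $\|y_i-y_j\|_2^2\ge\delta^2/d$, we obtain
\[
\frac{(\rho-1)\delta^2}{2d}\le\frac1\rho\sum_{i<j}\|y_i-y_j\|_2^2=\sum_i\|y_i-\bar y\|_2^2\le36d^2\delta^2+\frac{\rho\delta^2}{4d}.
\]
This rearranges to $\rho\le144d^3+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alldim}(iii)]
Let $q$ be large, let $p$ be the least integer with $\binom p2\ge2^q$, and put $n=p-2$ and $m=p+q$. Then $m=n+2\log_2n+O(1)$. Since $q\le n$, we have $U(n,m)\ge2^q$.

Suppose that $Y_F(t)$ has at least $2^q$ bounded components for some $F:\R^n\to\R^m\to\R$. Since $\binom{p-1}n=n+1<2^q$, Theorem \ref{thm:upper} forces $F$ to have exactly $p$ negative and $q$ positive output weights. Perturbing $F$ and raising $t$ slightly, as in the proof of that theorem, does not decrease the number of bounded components. So we may assume that $F$ is generic and, after adding a constant, that $t=0$. Write
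\[
F=L_0+\sum_{c=1}^q|L_c|-\sum_{i=1}^p\alpha_i|x_i|,
\]
with $L_c$ and $x_i$ affine and $\alpha_i>0$. Any $n+1$ of the $n+2$ functions $x_i$ form a basis for the affine functions. After multiplying them by nonzero scalars, we may assume that $\sum_ix_i=0$. Write $L_c=\sum_iy_{ic}x_i$ for $0\le c\le q$. This defines points $y_1,\dots,y_p\in\R^{q+1}$.

Step 1: We locate the maxima. For $s\in\{\pm1\}^q$, let $F_s$ be the concave function obtained by replacing each $|L_c|$ with $s_cL_c$. Then $Y_F(0)$ is the union of the $2^q$ convex sets $\{F_s>0\}$. They must therefore be nonempty, bounded and pairwise disjoint.

Let $v_s$ be an extreme point of the compact convex set on which $F_s$ is maximal. Since $F_s$ is affine on each face of the negative arrangement, $v_s$ is a vertex of that arrangement. If $s'$ differs from $s$ only in position $c$, then $F_{s'}(v_s)\le0$. Hence $0<F_s(v_s)\le2s_cL_c(v_s)$. In particular $F(v_s)=F_s(v_s)$, and
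\begin{equation}\label{eq:gap}
0<F(v_s)\le2s_cL_c(v_s)\qquad(1\le c\le q).
\end{equation}

Step 2: We show that \eqref{eq:gap} also holds for $c=0$, with $s_0:=1$. Put $v=v_s$ and $v'=v_{-s}$. Since $Y_F(0)$ is bounded, the asymptotic slope of $F$ in the direction $v'-v$ is nonpositive. For $c\ge1$, the values $L_c(v)$ and $L_c(v')$ have opposite signs. So
\begin{align*}
0&\ge L_0(v')-L_0(v)+\sum_{c=1}^q|L_c(v')-L_c(v)|-\sum_i\alpha_i|x_i(v')-x_i(v)|\\
&\ge F(v')+F(v)-2L_0(v),
\end{align*}
which gives $F(v)\le 2L_0(v)$.

Step 3: We apply Lemma \ref{lem:metric}. Exactly two of the $x_i$ are nonzero at $v_s$, say $x_j=-x_i=\theta>0$. Call $\{i,j\}$ a \emph{good} pair. We have $L_c(v_s)=\theta(y_{jc}-y_{ic})$. By \eqref{eq:gap}, the vector $y_j-y_i$ has signs $(1,s)$, so $F(v_s)=\theta g_{ij}$. Thus \eqref{eq:gap} says that every good pair satisfies condition (i) of the lemma. Moreover, the $2^{q+1}$ differences coming from ordered good pairs have distinct sign vectors. So if $\{i,j\}$ and $\{k,j\}$ are distinct good pairs, then $y_i-y_j$ and $y_k-y_j$ have opposite signs in some coordinate. This is condition (ii).

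There are $2^q>\binom{p-1}2$ good pairs, so fewer than $p$ pairs are not good. By Tur\'an's theorem, some set of at least $p/3$ indices contains only good pairs. Lemma \ref{lem:metric} gives $p=O(q^5)$. For large $q$, this contradicts $p\ge2^{q/2}$.
\end{proof}

\section{Topological expressiveness of wide networks}\label{sec:wide}

Throughout this section $n$ and $L$ are fixed, and $M$ is as in Theorem \ref{thm:shape}.

\subsection{The upper bound at arbitrary depth}

\begin{proposition}\label{prop:deep}
If $F$ has hidden layers of dimensions $m_1,\dots,m_L$, then $\Lambda(Y_F(t))\le\big(1+O(1/\min_im_i)\big)M$ for every $t$.
\end{proposition}

\begin{proof}
Let $K$ be a core of $Y=Y_F(t)$, and let $P$ be a closed cube containing $K$ in its interior. Partition $P$ into \emph{strata} according to the signs of its $2n$ facet equations and of all pre-activations in the first $L-1$ hidden layers. By induction on the layers, each stratum $D$ is a relatively open convex polyhedron on which these layers are affine.

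An arrangement of $m$ hyperplanes in a space of dimension at most $n$ has at most $r(n,m)$ regions and $O(m^n)$ faces. So there are $O(\prod_{i<L}m_i^n)$ strata, and at most $\prod_{i<L}r(n,m_i)$ of them have dimension $n$. The points at which at least $j$ of the defining functions vanish form a closed set. Among the points at which exactly $j$ vanish, each stratum is open and closed. By (C1), $\gamma^k$ is therefore subadditive over the strata.

Let $F$ have $p$ negative and $q$ positive output weights. On each stratum, $F$ agrees with a shallow network that has the same output weights. By \eqref{eq:core} and (C2),
\[
\beta_k(Y)\le\gamma^{n-k}(Y\cap\operatorname{int}P)\le\sum_{D\subseteq\operatorname{int}P}\beta_{\dim D-n+k}(Y\cap D).
\]
Next, choose $t'>t$ with $F\ge t'$ on $K$, and put $O=N_F(t')$. Then $K\subseteq P\setminus O\subseteq Y$. By \eqref{eq:core}, (C2) and (C3),
\[
\beta_k(Y)\le\gamma^k(P\setminus O)\le\sum_D\tilde\beta_{\dim D-1-k}(O\cap D).
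\]
Apply Proposition \ref{prop:positive} in the affine hull of each stratum of positive dimension, to $F$ in the first estimate and to $-F$ in the second. An $n$--dimensional stratum contributes at most $r(n,q)$ to $\Lambda(Y)$ in the first estimate, and at most $r(n,p)$ in the second. Every other stratum contributes $O(m_L^{n-1})$. Since $\min\{p,q\}\le m_L/2$,
\[
\Lambda(Y)\le r(n,\lfloor m_L/2\rfloor)\prod_{i<L}r(n,m_i)+O\Big(m_L^{n-1}\prod_{i<L}m_i^n\Big).
\]
The result follows from $r(n,m)=m^n/n!+O(m^{n-1})$.
\end{proof}

\subsection{Matching constructions}

We place sawtooth functions in thin slabs around a generic arrangement $\{\ell_i=0\}$, $i\in[J]$, where $J\ge n$. For each $n$--element set $S\subseteq[J]$, let
\[
P_S:=\{x\mid 0\le\ell_i(x)\le\delta\text{ for all }i\in S\}.
\]
As $\delta\to0$, these parallelepipeds shrink to the vertices of the arrangement. We always take $\delta$ so small that $P_S$ misses the slab $\{0\le\ell_j\le\delta\}$ for every $j\notin S$. In particular, the $P_S$ are pairwise disjoint.

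\begin{lemma}\label{lem:shallow}
Let $\theta_0,\dots,\theta_{n-1}\ge0$ have sum $1$. There are shallow networks $F$ with $m$ neurons such that $Y_F(0)$ is bounded and, as $m\to\infty$,
\[
\beta_k(Y_F(0))\ge\left(\theta_k\binom{n-1}k-o(1)\right)\frac{(m/2)^n}{n!}\qquad(0\le k\le n-1).
\]
\end{lemma}

\begin{proof}
Fix $J$. Assign to each $S$ a degree $k(S)\in\{0,\dots,n-1\}$, using each degree $k$ at least $\lfloor\theta_k\binom Jn\rfloor$ times. Choose a linear function $w$ that separates the vertices, and take $\delta$ so small that the intervals $w(P_S)$ are disjoint. Let $g:\R\to\R$ be a compactly supported piecewise linear function equal to $k(S)+\frac12-n$ on each $w(P_S)$. Choose $R$ with every $P_S\subseteq[-R,R]^n$, and put
\[
\psi(x):=g(w(x))-\sum_{i=1}^n\big(\sigma(x_i-R)+\sigma(-x_i-R)\big).
\]

For an integer $s\ge1$, let $f$ be the piecewise linear function that is $1$ at the odd integers of $[0,2s]$, is $0$ at all other integers, and is affine between consecutive integers. It is a combination of $2s+1$ ReLUs. Put $\xi_i=2s\ell_i/\delta$ and
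\[
F:=\psi+\sum_{i=1}^Jf(\xi_i),\qquad Y:=Y_F(0).
\]
This network has $2Js+O_J(1)$ neurons, so we can take $s=m/(2J)-O_J(1)$. It tends to $-\infty$ at infinity, so $Y$ is bounded.

Fix $S$ and let $k=k(S)$. The coordinates $\xi_i$, $i\in S$, identify $P_S$ with $[0,2s]^n$, and there
\[
F=k+\tfrac12-n+\sum_{i\in S}f(\xi_i).
\]
Let $A$ be the set of points of $[1,2s-1]^n$ with at least $n-k$ odd integer coordinates. Let $B$ be the set of points of $\R^n$ with at least $k+1$ even integer coordinates. Then
\[
A\subseteq Y\cap P_S\subseteq\R^n\setminus B.
\]
The set $B$ is the $(n-k-1)$--skeleton of the even cubical grid, so its complement deformation retracts onto the $k$--skeleton of the dual, odd grid. Since $A$ is a subcomplex of this $k$--dimensional complex, $H_k(A)$ injects into $H_k(\R^n\setminus B)$. It therefore injects into $H_k(Y\cap P_S)$.

Now $A$ is the $k$--skeleton of a contractible complex with $\binom njs^n+O(s^{n-1})$ cells of dimension $j$. Its Euler characteristic gives
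\[
\beta_k(A)=\sum_{j=0}^k(-1)^{k-j}\binom njs^n+O(s^{n-1})=\binom{n-1}ks^n+O(s^{n-1}).
\]

The boundary $\partial P_S$ has a triangulation with $O(s^{n-1})$ simplices, on each of which $F$ is affine. The set $Y\cap\partial P_S$ deformation retracts onto the subcomplex spanned by the vertices where $F>0$, so its Betti numbers are $O(s^{n-1})$. For each $k$, the Mayer--Vietoris sequence now gives
\begin{align*}
\beta_k(Y)&\ge\sum_S\big(\beta_k(Y\cap P_S)-\beta_k(Y\cap\partial P_S)\big)\\
&\ge\left\lfloor\theta_k\binom Jn\right\rfloor\binom{n-1}k\left(\frac m{2J}\right)^n-O_J(m^{n-1}).
\end{align*}
Since $J^{-n}\binom Jn\to1/n!$, it suffices to let $J\to\infty$ slowly with $m$.
\end{proof}

The earlier layers will fold the input space. Folding goes back to Mont\'ufar, Pascanu, Cho and Bengio \cite{MPCB}, and was applied to Betti numbers in \cite{EG}. Those papers fold along the coordinate directions; we use the slabs above.

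\begin{lemma}\label{lem:fold}
Let $G:\R^n\to\R$ be a ReLU neural network. There is a network $F$, with a first hidden layer of dimension $m$ followed by hidden layers of the same dimensions as those of $G$, such that $Y_F^b(0)$ contains $(1-o(1))m^n/n!$ disjoint homeomorphic copies of $Y_G^b(0)$, each a union of components. The term $o(1)$ does not depend on $G$.
\end{lemma}

\begin{proof}
Fix $J$ and let $s=\lfloor m/J\rfloor-3$. Let $f$ be the piecewise linear function with $f(j)=(-1)^j$ for $j\in[s+1]$ that is $0$ at all other integers and affine between consecutive integers. It is a combination of $s+3$ ReLUs. Choose $a_1,\dots,a_J\in\R^n$, any $n$ of them independent. Scale them so that each open parallelepiped $\Pi_S=\sum_{i\in S}(-1,1)\,a_i$ contains the closure of $Y_G^b(0)$. Put
\[
\xi_i=(s+2)\ell_i/\delta,\qquad\phi=\sum_{i=1}^Jf(\xi_i)\,a_i,\qquad F=G\circ\phi.
\]
The output map of $\phi$ merges with the first affine map of $G$, so $F$ has the stated architecture.

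Each $P_S$ contains $s^n$ open boxes $\{j_i<\xi_i<j_i+1\text{ for }i\in S\}$, with $j_i\in[s]$. The map $\phi$ sends each of them homeomorphically onto $\Pi_S$. The preimage of $Y_G^b(0)$ in such a box has compact closure inside the box, so it is a union of bounded components of $Y_F(0)$. This gives $\binom Jns^n$ copies, and we again let $J\to\infty$ slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By Proposition \ref{prop:deep}, $M^{-1}\mathcal B\subseteq(1+o(1))\Sigma$. The same holds for the bounded parts, since $\beta_k(Y_F^b(t))\le\beta_k(Y_F(t))$. As $\Sigma$ is compact, it remains to approximate each of its points. Write such a point as $z_k=\theta_k\binom{n-1}k$, and let $\theta=\sum_k\theta_k\le1$.

Suppose that $\theta=1$. Use Lemma \ref{lem:shallow} for the last hidden layer and Lemma \ref{lem:fold} for each earlier one. The resulting network satisfies
\[
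\beta_k(Y_F(0))\ge\beta_k(Y_F^b(0))\ge(z_k-o(1))M\qquad(0\le k\le n-1).
\]
Since $\Lambda(Y_F(0))\le(1+o(1))M$, both Betti numbers must equal $(z_k+o(1))M$ for every $k$.

If $0<\theta<1$, apply this to $z/\theta$, using only $\lfloor\theta^{1/n}m_L\rfloor$ neurons of the last hidden layer. If $\theta=0$, use an empty decision region.
\end{proof}

\begin{remark}
Theorem \ref{thm:shape} is unchanged if one uses closed decision regions, as in \cite{EG}. Cover $\R^n$ by the closed cells of a polyhedral complex on which $F$ is affine. For small $\epsilon>0$, the sets $\{F\ge t\}$ and $\{F>t-\epsilon\}$ meet the same cells, and they meet them in convex sets. They are therefore homotopy equivalent, by the nerve theorem. The same is true of $\{F>t\}$ and $\{F\ge t+\epsilon\}$.
\end{remark}

\end{document}
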